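\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Completeness and spectral synthesis for finite rank perturbations
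of normal operators with sparse spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranov and Yakubovich proved that a rank one perturbation of a compact normal
operator with lacunary spectrum is complete up to a finite dimensional subspace,
unless infinitely many moment equalities hold. We describe all spectra $\{s_n\}$
for which this alternative is true: it is necessary and sufficient that
$\prod_{m\ne n}|s_m-s_n|/(|s_m|+|s_n|)\ge c|s_n|^N$ for some $c>0$ and $N\ge0$.
For these spectra the alternative persists for perturbations of any finite rank,
and with spectral synthesis up to a finite defect in place of completeness.
If the spectrum is lacunary, the rank is $r$ and the $k$-th moment equality fails,
then the defect is at most $k+2r-2$, and this bound is attained.

\medskip
\noindent{\bf M.S.C.(2020):} Primary: 47A55; Secondary: 47A15, 47B15, 30D35

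\noindent{\bf Keywords:} normal operator, finite rank perturbation,
completeness of root vectors, spectral synthesis, perturbation determinant
\end{abstract}

\section{Introduction and main results}

\subsection{The main result}

Given a compact operator $\LL$ on a separable Hilbert space $H$, denote by $M(\LL)$
the closed linear span of the root vectors belonging to its non-zero eigenvalues.
As in \cite{BY}, $\LL$ is called \textit{complete} if $M(\LL)=H$, and
\textit{nearly complete} if $M(\LL)$ has finite codimension. The problem of spectral
synthesis asks the same question about every part of $\LL$. We measure the failure
of synthesis by the \textit{defect}
\[
\df\LL=\sup_{\MM}\,\dim\big(\MM\ominus M(\LL|_\MM)\big),
\]
where $\MM$ runs over the closed $\LL$-invariant subspaces. Taking $\MM=H$, we see that
an operator of finite defect is nearly complete.

The classical completeness theorems of Keldy\v s and Macaev (see \cite[Chapter~V]{GK})
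concern weak perturbations $\A(I+S)$, with $S$ compact. A perturbation of finite rank
need not be weak, and already in rank one synthesis can fail with any finite or
infinite defect \cite[Theorem~1.5]{BBB}, \cite[Theorem~2.6]{Bar}.

Throughout the paper, $\A$ is a compact normal operator with trivial kernel and $\LL$
is its perturbation of rank at most $r$:
\[
\A=\sum_{n\ge1}s_nP_n,\qquad \LL x=\A x+\sum_{j=1}^r\langle x,b_j\rangle a_j .
\]
Here the $s_n\ne0$ are distinct and tend to zero, and the $P_n\ne0$ are the spectral
projections. Put $t_n=1/s_n$ and $T=\{t_n\}$. The perturbation determinant
\[
\Delta(z)=\det\big(\delta_{ij}-z\langle (I-z\A)^{-1}a_j,b_i\rangle\big)_{i,j=1}^r
\]
is meromorphic in $\BC$, with poles in $T$. For $k\in\BZ$, we say that the
\textit{moment equality} $({\rm M}_k)$ holds if the following series converges absolutely and
\begin{equation}
\sum_{t\in T\cup\{0\}}\Res_{t}\,z^{k-2}\Delta(z)=0. \tag{${\rm M}_k$}
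\end{equation}
If $r=1$ and $k\ge1$, these are the equalities of \cite{BY}:
\[
\sum_n s_n^{-1}\langle P_na,b\rangle=-1,\qquad
\sum_n s_n^{-k}\langle P_na,b\rangle=0\quad(k\ge2).
\]
We will measure distances by
\[
\chi(s,s')=\frac{|s-s'|}{|s|+|s'|}\le1 .
\]
Note that $\chi(s_m,s_n)=\chi(t_m,t_n)$. The spectrum is \textit{lacunary} if
$\inf_{m\ne n}\chi(s_m,s_n)>0$. Our starting point is \cite[Theorems 1.3 and 1.4]{BY}.

\begin{theoremA}[Baranov and Yakubovich]
Let $r=1$.

{\rm(i)} If the spectrum of $\A$ is lacunary and $\LL$ is not nearly complete,
then $({\rm M}_k)$ holds for all $k\ge1$.

{\rm(ii)} Let $\A$ be selfadjoint with simple spectrum, let $\inf_{m\ne n}|t_m-t_n|>0$,
and suppose that, for every $N$,
\[
\liminf_{n\to\infty}\,|t_n|^N\prod_{m\ne n:\ 1/2\le t_m/t_n\le2}|1-t_n/t_m|=0.
\]
Then there is a perturbation $\LL$ which is not nearly complete and for which the series in
$({\rm M}_1)$ does not converge absolutely.
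\end{theoremA}

There is a gap between (i) and (ii). It contains, for instance, $s_n=e^{-n^\alpha}$ with
$1/2\le\alpha<1$. In addition, it is asked in \cite{BY} (Remark~3 after Theorem~1.3)
whether (i) has an analogue for finite rank, and whether completeness
can be replaced by spectral synthesis. We close the gap and answer both questions.

Let us call the spectrum \textit{power lacunary} if there are $c>0$ and $N\ge0$ such that
\begin{equation}\label{PL}
\prod_{m\ne n}\chi(s_m,s_n)\ge c\,|s_n|^N\qquad\text{for all }n.
\end{equation}
Lacunarity is exactly the case $N=0$ (see Lemma~\ref{count}).

\begin{theorem}\label{main}
For a compact normal operator $\A$ with trivial kernel, the following are equivalent.
\begin{itemize}
\item[\rm(a)] The spectrum of $\A$ is power lacunary.
\item[\rm(b)] Every rank one perturbation of $\A$ which is not nearly complete satisfies
$({\rm M}_k)$ for all $k\ge1$.
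\item[\rm(c)] Every finite rank perturbation $\LL$ of $\A$ with $\df\LL=\infty$ satisfies
$({\rm M}_k)$ for all $k\in\BZ$.
\end{itemize}
If {\rm(a)} fails, there is a rank one perturbation $\LL$ such that neither $\LL$ nor
$\LL^*$ is nearly complete, and the terms of the series in $({\rm M}_1)$ do not tend to zero.
\end{theorem}

\begin{remarks}
1. For $s_n=e^{-n^\alpha}$, $0<\alpha\le1$, we have
$\chi(s_m,s_n)=\tanh(|m^\alpha-n^\alpha|/2)$, and the logarithm of the product in
\eqref{PL} is of order $-n^{1-\alpha}$. So the alternative holds if and only if
$\alpha\ge1/2$. For the spectrum $\{2^{-n}\}\cup\{2^{-n}(1+\eps_n)\}$,
$0<\eps_n\le1/2$, it holds if and only if $\log(1/\eps_n)=O(n)$.

\smallskip
2. Since $\chi(t_m,t_n)\le\min(1,|1-t_n/t_m|)$, the theorem contains both parts of
Theorem~A. No assumption is made on separation, multiplicities or the arguments of
the eigenvalues.

\smallskip
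3. The determinant of $\LL^*$ with respect to $\A^*$ is $\overline{\Delta(\bar z)}$.
Hence the moment equalities are the same for $\LL$ and $\LL^*$.
\end{remarks}

\subsection{Bounds for the defect and their sharpness}

Condition \eqref{PL} implies that, for some $c>0$ and $\gamma\ge0$ (for example, $\gamma=N$),
\begin{equation}\label{sep}
\chi(s_m,s_n)\ge c\,|s_n|^\gamma,\qquad m\ne n.
\end{equation}

\begin{theorem}\label{bound}
Suppose that the spectrum of $\A$ satisfies \eqref{PL} and \eqref{sep}, and that
$({\rm M}_k)$ fails for some $k\in\BZ$. Then $\df\LL<k+(2r-1)(1+\gamma)$.
In particular, if the spectrum is lacunary, then
\[
\df\LL\le k+2r-2 .
\]
\end{theorem}

The closest earlier estimate of the defect is \cite[Theorem~2.4]{Bar}.
It needs no sparseness beyond membership in a Schatten class $\mathfrak S_p$, $p<\infty$,
but it assumes that the moment series converges.

\begin{theoremB}[Baranov]
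Let $\A\in\mathfrak S_p$, let $r=1$, and let $a$ or $b$ be cyclic for $\A$. Suppose that
$({\rm M}_1),\dots,({\rm M}_{k-1})$ hold, and that the series in $({\rm M}_k)$ converges
absolutely but the equality is false. Then in every $\LL$-invariant subspace the closed span of
the root vectors has codimension at most $k^2$.
\end{theoremB}

Our method replaces $k^2$ by $k$.

\begin{theorem}\label{schatten}
Let $\A\in\mathfrak S_p$, $k\ge1$ and $c>0$. Suppose that the measure of the set
$\{\theta\in[0,2\pi]:|\Delta(\rho e^{i\theta})|<c\rho^{1-k}\}$ tends to zero as $\rho\to\infty$.
Then $\df\LL\le k+2r-2$.

In particular, if $r=1$ and the series in $({\rm M}_k)$ converges absolutely but the
equality is false, then $\df\LL\le k$.
\end{theorem}

The bound $k+2r-2$ is optimal in both theorems. In particular, synthesis without any
defect cannot be claimed in Theorem~\ref{main}. We make no claim of optimality for $\gamma>0$.

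\begin{theorem}\label{sharp}
For any $r\ge1$ and $k\ge1$ there exist $\A$ with simple lacunary spectrum and
a rank $r$ perturbation $\LL$ with the following properties: $({\rm M}_k)$ fails, the hypothesis of
Theorem~\ref{schatten} holds, $\LL$ and $\LL^*$ are injective and complete, and
$\df\LL=k+2r-2$. For $r=1$ one can make $\A$ positive and the sum in $({\rm M}_k)$ finite.
\end{theorem}

A complete operator may satisfy all the moment equalities \cite[Remark~2 after Theorem~1.3]{BY}.
One might hope that the alternative becomes exclusive when completeness is replaced by
synthesis. It does not.

\begin{proposition}\label{converse}
There exist a positive operator $\A$ with simple lacunary spectrum and a rank one perturbation
$\LL$ such that all the equalities $({\rm M}_k)$ hold and $\df\LL\le1$.
\end{proposition}

\subsection{Methods of the proof}

The positive results rest on an estimate valid for every spectrum. For a compact operator
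$B$ with non-zero eigenvalues $\mu_j$, repeated according to algebraic multiplicity, put
$N_B(\rho)=\sum_j\log^+(\rho|\mu_j|)$. The function
\[
E(\rho)=N_\A(\rho)-N_\LL(\rho)
\]
counts the eigenvalues lost under the perturbation.

\begin{theorem}\label{jensen}
Let $\A$ be any compact normal operator with trivial kernel. If $d$ is an integer and
$0\le d\le\df\LL$, then $E(\rho)-(d-2r)\log\rho\to+\infty$ as $\rho\to\infty$. In particular,
\[
\df\LL\le 2r+\liminf_{\rho\to\infty}\frac{E(\rho)}{\log\rho}.
\]
\end{theorem}

The constant $2r$ cannot be decreased (see Subsection~\ref{ex1}).
The use of Jensen's formula here is modelled on Levinson's completeness theorem for
exponentials \cite{Lev}. The passage to entire matrix elements of the resolvent
goes back to Keldy\v s and is also the first step in \cite{BY}. There it is followed by a
minimum modulus theorem and by P\'olya's lemma on peaks. We use instead an identity for the
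minors of the resolvent, and then harmonic measure in an annulus, which turns
smallness of $\Delta$ in the mean into pointwise smallness. The functional models of
\cite{BY2,Bar} are not needed.

In the proof that \eqref{PL} is necessary, the idea of selecting minimal clusters of
eigenvalues is taken from \cite[Section~6]{BY}. We add one movable zero for each cluster,
which removes the separation hypothesis.

Section~\ref{prelim} contains the resolvent identities and the proof of
Theorem~\ref{jensen}. The remaining positive results are proved in Section~\ref{positive}.
The examples for Theorem~\ref{sharp} and Proposition~\ref{converse} are in
Section~\ref{examples}, and Section~\ref{necessity} completes the proof of Theorem~\ref{main}.

\section{Preliminary results on the defect}\label{prelim}

In this section the spectrum of $\A$ is arbitrary. We write $\I_\rho[u]$ for the mean
of $u$ over the circle $|z|=\rho$. A function $g$ \textit{tends to zero in measure} if,
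for each $\eta>0$, the measure of $\{\theta:|g(\rho e^{i\theta})|>\eta\}$ tends to zero as
$\rho\to\infty$. Recall that every entire function $f$ satisfies
\begin{equation}\label{PJ}
\max_{|z|=\rho}\log^+|f(z)|\le3\,\I_{2\rho}[\log^+|f|].
\end{equation}

Regard $a=(a_j)$ and $b=(b_j)$ as operators from $\BC^r$ to $H$, so that $\LL=\A+ab^*$. Put
\[
R(z)=(I-z\A)^{-1}=\sum_n\frac{t_n}{t_n-z}P_n,\qquad \beta(z)=I_r-z\,b^*R(z)a .
\]
Then $\Delta=\det\beta$, $\Delta(0)=1$, and
\begin{equation}\label{res}
(I-z\LL)^{-1}=R(z)+zR(z)a\,\beta(z)^{-1}b^*R(z).
\end{equation}
By the Weinstein--Aronszajn formula \cite[Theorem~IV.6.2]{Kato}, the order of $\Delta$ at a
point $w\ne0$ (negative at a pole) equals the algebraic multiplicity of $1/w$ for $\LL$
minus its multiplicity for $\A$. Jensen's formula therefore gives
\begin{equation}\label{J}
\I_\rho[\log|\Delta|]=-E(\rho).
\end{equation}

The matrix elements $\langle R(z)x,y\rangle$ belong to the class $\cC$ of functions
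\[
g(z)=\sum_n u_n\frac{t_n}{t_n-z},\qquad \sum_n|u_n|<\infty .
\]
The next lemma is a form of a classical estimate, see \cite[Chapter~5, \S6]{GO}.

\begin{lemma}\label{cauchy}
If $g\in\cC$, then $\I_\rho[|g|^{1/2}]\to0$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
The claim is clear for finite sums, so it suffices to show that
$\I_\rho[|g|^{1/2}]\le C\|u\|_{\ell^1}^{1/2}$ with an absolute constant $C$.
We may assume that $u_n\ge0$ and, by Fatou's lemma, that $\rho\ne|t_n|$ for all $n$. Write
\[
g(z)=\sum_{|t_n|>\rho}u_n\frac{t_n}{t_n-z}+\sum_{|t_n|<\rho}u_n
-\sum_{|t_n|<\rho}u_n\frac{z}{z-t_n}.
\]
The first sum is analytic with non-negative real part in $|z|\le\rho$, and the last one in
$\rho\le|z|\le\infty$. For such a function $h$ we have $|h|^{1/2}\le\sqrt2\,\Re h^{1/2}$.
It remains to apply the mean value theorem at $0$ and at $\infty$.
\end{proof}

For $q\ge0$ and operators $X,Y:\BC^q\to H$, consider the determinant of order $r+q$
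\begin{equation}\label{Psi}
\Psi(z)=\det\begin{pmatrix} b^*R(z)a-z^{-1}I_r& b^*R(z)X\\ Y^*R(z)a& Y^*R(z)X\end{pmatrix}.
\end{equation}
Apart from the terms $z^{-1}$, its entries are in $\cC$. By Lemma~\ref{cauchy},
$\I_\rho[|\Psi|^{1/(2r+2q)}]\to0$. Hence $\Psi$ tends to zero in measure, and
\begin{equation}\label{Psismall}
\I_\rho[\log^+|\Psi|]\to0,\qquad \I_\rho[\log|\Psi|]\to-\infty ;
\end{equation}
the last relation follows from the concavity of the logarithm.

Now fix an invariant subspace $\MM$. Put $\NN=\MM\ominus M(\LL|_\MM)$ and
$V=P_\NN\LL|_\NN$, where $P_\NN$ is the orthogonal projection. Then $V$ is compact and
quasinilpotent \cite[Lemma~I.4.2]{GK}, and $V^n=P_\NN\LL^n|_\NN$ for all $n$.
So the compression of $(I-z\LL)^{-1}$ to $\NN$ is the entire function $(I-zV)^{-1}$.
Let $X$ and $Y$ take values in $\NN$. Multiply the first $r$ columns in \eqref{Psi} by $-z$
and take the Schur complement of the resulting upper left block $\beta(z)$. By \eqref{res}, we obtain
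\begin{equation}\label{key}
\Delta(z)\,\det\big(Y^*(I-zV)^{-1}X\big)=(-z)^r\,\Psi(z).
\end{equation}
For $q=0$ the determinant on the left is understood to be $1$.

\begin{lemma}\label{V}
{\rm(i)} If $x,y\in\NN$ and $f(z)=\langle(I-zV)^{-1}x,y\rangle$, then
\[
\I_\rho[\log^+|f|]\le E(\rho)+2r\log\rho+o(1).
\]

{\rm(ii)} $\dim\ker V\le r$.

{\rm(iii)} If $V$ is nilpotent, then $d=\dim\NN$ is finite, and
\begin{equation}\label{nilp}
z^{d-q-r}\Delta(z)=(-1)^r\Psi(z)
\end{equation}
for some determinant \eqref{Psi} with $q=\dim\ker V\le r$.
\end{lemma}

\begin{proof}
(i) We have $\log^+|f|\le\log^+|f\Delta|+\log^+|\Delta|-\log|\Delta|$. Apply \eqref{key}
with $q=1$ and with $q=0$, and then use \eqref{Psismall} and \eqref{J}.

(ii) Suppose that $X$ is an isometry of $\BC^{r+1}$ into $\ker V$. Then
$X^*(I-zV)^{-1}X=I_{r+1}$. By \eqref{res}, the matrix $I_{r+1}-X^*R(z)X$ has rank at most $r$
whenever $z\notin T$ and $\Delta(z)\ne0$. But by Lemma~\ref{cauchy},
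$\|X^*R(z)X\|<1$ at some such point, a contradiction.

(iii) A nilpotent operator with finite dimensional kernel acts on a finite dimensional space.
Choose a Jordan basis $\{V^jx_i:1\le i\le q,\ 0\le j<m_i\}$ of $\NN$. Let $y_i$ be the
element of the biorthogonal basis which corresponds to $V^{m_i-1}x_i$. For $X=(x_i)$ and
$Y=(y_i)$, the matrix $Y^*(I-zV)^{-1}X$ is diagonal with entries $z^{m_i-1}$. Its determinant
is $z^{d-q}$, and \eqref{key} gives \eqref{nilp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jensen}]
Choose $\MM$ with $\dim\NN\ge d$. Suppose that $E(\rho)\le(d-2r)\log\rho+O(1)$ along some
sequence $\rho\to\infty$. By Lemma~\ref{V}(i) and \eqref{PJ}, every matrix element of
$(I-zV)^{-1}$ is a polynomial of degree at most $3d$. Hence $V$ is nilpotent.
Now \eqref{nilp}, \eqref{J} and \eqref{Psismall} give
\[
(\dim\NN-q-r)\log\rho-E(\rho)\to-\infty .
\]
Since $\dim\NN-q-r\ge d-2r$, this contradicts our assumption.
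\end{proof}

\section{Proof of the moment equalities and of Theorems \ref{bound} and \ref{schatten}}
\label{positive}

For $\tau\in T$, let $B_\tau$ be the disc $|z-\tau|\le|\tau|/4$.

\begin{lemma}\label{count}
{\rm(i)} If \eqref{PL} holds, then $\#(T\cap B_\tau)=O(\log|\tau|)$ as $\tau\to\infty$.

{\rm(ii)} If $\#(T\cap B_\tau)=O(\log|\tau|)$, then the number of points of $T$ in the annulus
$\rho\le|z|\le2\rho$ is $O(\log\rho)$, and
\[
-\sum_{t\in T\setminus B_\tau}\log\chi(t,\tau)=O(\log|\tau|).
\]

{\rm(iii)} For a lacunary spectrum all these quantities are bounded, and \eqref{PL} holds with $N=0$.
\end{lemma}

\begin{proof}
Statement (i) holds because $\chi(t,\tau)\le1/4$ for $t\in B_\tau$.
In (ii), the points of $T$ in the annulus are covered by a bounded number of discs $B_\tau$
centered in the annulus, which gives the first claim. If $t\notin B_\tau$, then
$\chi(t,\tau)\ge1/9$. Also, $1-\chi(t,\tau)\le2\min(|t/\tau|,|\tau/t|)$. Hence
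$-\log\chi(t,\tau)\le C2^{-|j|}$ when $2^j\le|t/\tau|<2^{j+1}$. There are
$O(\log|\tau|+|j|)$ such points $t$, and we sum over $j\in\BZ$. In the lacunary case the same
argument applies with $O(1)$ points in each disc and each annulus.
\end{proof}

\begin{proposition}\label{moments}
If \eqref{PL} holds and $E(\rho)/\log\rho\to+\infty$, then $({\rm M}_k)$ holds for all $k\in\BZ$.
\end{proposition}

\begin{proof}
Let $\rho$ be large; the constants $C_i$ below do not depend on it. Put
\[
T_\rho=T\cap\{\rho/8<|z|<8\rho\},\qquad Q(z)=\prod_{t\in T_\rho}\frac{z-t}{\rho},\qquad
\Omega=\{\rho/4\le|z|\le4\rho\}.
\]
By Lemma~\ref{count}, $\#T_\rho=O(\log\rho)$. In $\Omega$, each factor of $Q$ has modulus at most
$12$, and $|t/(t-z)|\le2$ for $t\in T\setminus T_\rho$. So the entries of $Q\beta$ are analytic
near $\Omega$ and are bounded in $\Omega$ by a fixed power of $\rho$. Thus $h=Q^r\Delta$ is analytic near $\Omega$,
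and $|h|\le\rho^{C_1}$, $|Q|^r\le\rho^{C_1}$ in $\Omega$.

The function $v=C_1\log\rho-\log|h|$ is superharmonic and non-negative in $\Omega$, and
$\I_{4\rho}[v]\ge E(4\rho)$ by \eqref{J}. For $\rho/2\le|z|\le2\rho$, the harmonic measure of
$\Omega$ at $z$ has density at least $c_0$ with respect to normalized length on the outer circle.
By scale invariance, $c_0>0$ is an absolute constant. Hence $v(z)\ge c_0E(4\rho)$.
It follows that, for every $s>0$ and all $\rho\ge\rho(s)$,
\begin{equation}\label{hsmall}
|Q(z)^r\Delta(z)|\le\rho^{-s},\qquad \rho/2\le|z|\le2\rho .
\end{equation}

Take $\rho=|t_n|$ and $\delta=\frac12\min\big(\rho,\dist(t_n,T\setminus\{t_n\})\big)$.
By \eqref{PL}, $\delta\ge\rho^{-C_2}$. On the circle $|z-t_n|=\delta$ we have
$|z-t_m|/\rho\ge\chi(t_m,t_n)/2$ for $m\ne n$. So, again by \eqref{PL},
\[
|Q(z)|\ge\frac\delta\rho\;2^{-\#T_\rho}\prod_{m\ne n}\chi(t_m,t_n)\ge\rho^{-C_3}
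\]
on this circle. Together with \eqref{hsmall}, this shows that $\Res_{t_n}z^{k-2}\Delta$ decays
faster than any power of $|t_n|$. Since $\sum_n|t_n|^{-1}<\infty$ by Lemma~\ref{count},
the series in $({\rm M}_k)$ converges absolutely.

Finally, the average of $\log\big(\big|\sigma-|t|\big|/\rho\big)$ over $\sigma\in[\rho,2\rho]$
is bounded below by an absolute constant. Summing over $t\in T_\rho$, we find
$\sigma\in[\rho,2\rho]$ such that $|Q(z)|\ge\rho^{-C_4}$ for $|z|=\sigma$. By \eqref{hsmall},
the integrals of $z^{k-2}\Delta$ over these circles tend to zero, and the residue theorem
gives $({\rm M}_k)$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(b)} in Theorem \ref{main}]
If $\df\LL=\infty$, then $E(\rho)/\log\rho\to+\infty$ by Theorem~\ref{jensen}, and
Proposition~\ref{moments} applies. The second implication holds because an operator
which is not nearly complete has infinite defect.
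\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By what has just been proved, $d=\df\LL$ is finite. Choose $\MM$ with $\dim\NN=d$.
Then $V$ is nilpotent, and \eqref{nilp} gives
\[
z^{k-2}\Delta=\pm z^{-j}\Psi,\qquad j=d-q-r-k+2 .
\]
Suppose that $d\ge k+(2r-1)(1+\gamma)$, so that $j\ge1+(2r-1)\gamma$. We show that then
$({\rm M}_k)$ holds.

Let $D_n$ be the disc $|z-t_n|\le\eta|t_n|^{1-\gamma}$, with a small fixed $\eta>0$.
By \eqref{sep}, $|t_m/(t_m-z)|\le C|t_n|^\gamma$ for $z\in D_n$ and $m\ne n$. So each entry of
\eqref{Psi} is the sum of its polar part $u_nt_n/(t_n-z)$ and a function analytic in $D_n$ and
bounded by $C|t_n|^\gamma$. Let $U_n$ be the sum of the numbers $|u_n|$ over all the entries;
then $\sum_nU_n<\infty$. The determinant has order at most $2r$. Expanding it, we see that on
$\partial D_n$ it differs from a function analytic in $D_n$ by $O(U_n|t_n|^{2r\gamma})$. Hence
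\[
|\Res_{t_n}z^{-j}\Psi|\le C\,U_n|t_n|^{2r\gamma-j+1-\gamma}\le C'U_n ,
\]
and the series in $({\rm M}_k)$ converges absolutely.

If $\gamma=0$, Lemma~\ref{count} provides arbitrarily large circles $|z|=\sigma$ at distance
at least $c\sigma$ from $T$. On them $\Psi\to0$ uniformly, by dominated convergence, while $j\ge1$.
If $\gamma>0$, it provides circles at distance at least $c\sigma/\log\sigma$ from $T$. On them
$\Psi=O(\log^{2r}\sigma)$, while $j>1$. In both cases the integrals of $z^{-j}\Psi$ over these
circles tend to zero. Thus $({\rm M}_k)$ holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schatten}]
Fix $\MM$, let $f$ be a matrix element of $(I-zV)^{-1}$, and put $n=r+k-1$. By \eqref{key} and
the hypothesis, $z^{-n}f$ tends to zero in measure. Subtract from $f$ its Taylor polynomial of degree
$n-1$ and divide by $z^n$. We get an entire function $\phi$ which tends to zero in measure. Since
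$E(\rho)\le N_\A(\rho)=O(\rho^p)$, Lemma~\ref{V}(i) gives $\I_\rho[\log^+|\phi|]=O(\rho^p)$.

The next step is a case of Borichev's version of the Liouville theorem, see
\cite[Section~3.2]{Bar}. The set where $|\phi|>1$ occupies a vanishing proportion of the circle
$|z|=\rho$. So \eqref{PJ} implies that
\[
\I_\rho[\log^+|\phi|]\le2^{-p-1}\,\I_{2\rho}[\log^+|\phi|]
\]
for all large $\rho$. By iteration, the left-hand side is zero, and $\phi$ is constant.
Thus $\deg f\le n$ for every $f$, and $V$ is nilpotent. By \eqref{nilp}, $z^{d-q-r}\Delta$
tends to zero in measure, where $d=\dim\NN$. Hence $d-q-r<k-1$, and $d\le k+2r-2$.

Now let $r=1$ and $w_n=\langle P_na,b\rangle$, and suppose that $\sum_n|w_nt_n^k|<\infty$.
We may assume that $k$ is the least positive index for which $({\rm M}_k)$ fails. The functions
$g_j(z)=\sum_nw_nt_n^j\frac{t_n}{t_n-z}$, $0\le j\le k$, belong to $\cC$, and
\[
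\Delta=1-zg_0,\qquad zg_{j-1}=g_j-\sum_nw_nt_n^j .
\]
Therefore $z^{k-1}\Delta=\varkappa-g_k$ with a constant $\varkappa\ne0$. By Lemma~\ref{cauchy},
the first part of the theorem applies.
\end{proof}

\section{Examples}\label{examples}

In this section $\A$ is the diagonal operator with entries $1/t$ on $\ell^2(T)$. For $r=1$ we have
\begin{equation}\label{expansion}
\beta(z)=1-z\sum_{t\in T}w_t\frac{t}{t-z},\qquad w_t=a_t\bar b_t=t^{-2}\Res_t\beta .
\end{equation}
Conversely, let $\beta$ be meromorphic with simple poles in $T$, let $\beta(0)=1$, and define $w_t$ by
the residues. If $\sum|w_t|<\infty$ and $\beta(z)=o(|z|)$ on a sequence of expanding circles,
then $\beta$ has the expansion \eqref{expansion}, by the residue theorem.

\subsection{Proof of Theorem \ref{sharp}}\label{ex1}

We first construct a rank one block depending on an integer $m\ge1$ and on $\eps\in(0,1/2]$. Put
\[
F(z)=\prod_{j\ge0}\frac{1-4^{-j-\eps}z}{1-4^{-j}z},\qquad G(z)=F(z/2).
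\]
Since $F(4z)/F(z)=4^{-\eps}(1+O(1/z))$, we have $|F(z)|\asymp|z|^{-\eps}$ for large $z$
whose $\chi$-distance from the zeros and poles is bounded below. For the upper estimate, only the poles
need to be avoided. Let $T_1=\{4^j\}_{j\ge0}$ and $T_2=2T_1$. The residue theorem gives
\[
F(z)=\sum_{t\in T_1}u_t\frac t{t-z},\qquad G(z)=\sum_{t\in T_2}v_t\frac t{t-z},
\]
with real coefficients such that $|u_t|\asymp t^{-\eps}$ and $|v_t|\asymp t^{-\eps}$.
Let $T_0$ consist of $m-1$ points of $(0,1)$, put $T=T_0\cup T_1\cup T_2$, and define
\[
\Pi(z)=\prod_{t\in T_0}(1-z/t),\qquad \beta(z)=\frac{(1-z)F(z)G(z)}{\Pi(z)} .
\]
Away from the poles, $\beta(z)=O(|z|^{2-m-2\eps})$. So \eqref{expansion} holds with real
$w_t=O(t^{-2\eps})$, and $w_1=0$. Define real vectors $a,b,x,y\in\ell^2(T)$ as follows:
\[
\begin{array}{lllll}
t\in T_0: & a_t=1, & b_t=w_t, & x_t=0, & y_t=0;\\
t\in T_1: & a_t=w_tt^{\eps/2}, & b_t=t^{-\eps/2}, & x_t=u_tt^{\eps/2}, & y_t=0\ \ (t\ne1);\\
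t\in T_2: & a_t=t^{-\eps/2}, & b_t=w_tt^{\eps/2}, & x_t=0, & y_t=v_tt^{\eps/2};
\end{array}
\]
and $y_1=-\Pi(1)/x_1$. Then $\LL=\A+ab^*$ has determinant $\beta$. Moreover,
$\langle R(z)x,b\rangle=F(z)$ and, since $a_1=0$, $\langle R(z)a,y\rangle=G(z)$. By \eqref{res},
\[
\langle(I-z\LL)^{-1}x,y\rangle=\frac{x_1y_1}{1-z}+\frac{zF(z)G(z)}{\beta(z)}
=\frac{z\Pi(z)-\Pi(1)}{1-z},
\]
which is a polynomial of degree $m-1$. So $\langle\LL^nx,y\rangle$ vanishes for $n\ge m$, but not for
$n=m-1$.

Let $\MM$ be the invariant subspace generated by $x$. The vectors $x,\dots,\LL^{m-1}x$ are
linearly independent modulo $\overline{\LL^m\MM}$. Indeed, if $\LL^ix$ is the first vector that
occurs in a relation, apply $\LL^{m-1-i}$ and take the inner product with $y$.
Since $M(\LL|_\MM)\subset\overline{\LL^m\MM}$, we get $\df\LL\ge m$. Also,
$a\notin\Ran\A$ and $b\notin\Ran\A$, so $\LL$ and $\LL^*$ are injective.

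For $r=1$, take $m=k$ and $\eps=1/2$. The product $FG$ telescopes to $1/(1-z)$, so $\beta=1/\Pi$.
Since $\deg\Pi=k-1$, the sum in $({\rm M}_k)$ is finite and non-zero.

For general $r$, fix $\eps<1/(2r)$ and positive integers $m_1,\dots,m_r$ with sum $k+2r-2$. Let $\LL_i$ be
the corresponding blocks, with determinants $\beta_i$. Put $\LL=\bigoplus_i\omega_i\LL_i$, where the
$\omega_i$ are distinct unimodular numbers. The unperturbed spectrum is simple and lacunary,
$\df\LL\ge k+2r-2$, and $\Delta(z)=\prod_i\beta_i(\omega_iz)$. Away from the zeros and poles,
\[
|\Delta(z)|\asymp|z|^{2-k-2r\eps}.
\]
So the hypothesis of Theorem~\ref{schatten} holds. The residue of $z^{k-2}\Delta$ at $t/\omega_1$,
for large $t\in T_1$, has modulus comparable to $t^{1-2r\eps}$. Hence $({\rm M}_k)$ fails.

In both cases Theorem~\ref{bound} shows that $\df\LL=k+2r-2$ and $\df\LL^*<\infty$. Thus $\LL^*$ is
nilpotent on $M(\LL)^\perp$. As $\LL^*$ is injective, $\LL$ is complete, and likewise $\LL^*$ is complete. \qed

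\medskip
In the last example $E(\rho)=(\df\LL-2r+2r\eps)\log\rho+O(1)$, with $\eps$ arbitrarily small.
So the constant $2r$ in Theorem~\ref{jensen} is optimal.

\subsection{Proof of Proposition \ref{converse}}

For $l\ge1$ put $\rho_l=\exp(4^{l^2})$, $\nu_l=\lfloor l/2\rfloor$ and
$W_l=\{2^i\rho_l:1\le i\le2\nu_l+1\}$. Let $T$ be the set of poles of the function
\[
\beta(z)=\prod_{l\text{ odd}}\frac1{1-z/\rho_l}\;\prod_{l\ge1}\prod_{t\in W_l}\frac{1+z/t}{1-z/t}.
\]
This set is lacunary, and it has $O(\log\log\rho)$ points in the disc $|z|\le\rho$.

We begin with a general estimate; $o(1)$ will refer to $l\to\infty$. Let
$\Omega_l=\{\rho_l/2\le|z|\le2^{l+2}\rho_l\}$. Call a point of $\Omega_l$ \textit{far} from a set
if its distance from that set is at least $\rho_l/l^3$. Suppose that $\phi\not\equiv0$ is a quotient of
entire functions whose maximum moduli are at most $\exp O(\log\rho\,\log\log\rho)$. Put
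$e_l(\phi)=\I_{\rho_l}[\log|\phi|]/\log\rho_l$. Then, for $z\in\Omega_l$,
\begin{equation}\label{size}
\begin{aligned}
|\phi(z)|&\le\rho_l^{\,e_l(\phi)+o(1)}\quad\text{if $z$ is far from the poles of $\phi$},\\
|\phi(z)|&\ge\rho_l^{\,e_l(\phi)+o(1)}\quad\text{if $z$ is far from the zeros of $\phi$}.
\end{aligned}
\end{equation}
To see this, use the Hadamard factorization. By Jensen's formula, $\phi$ has $O(l^2)$ zeros and poles
$\zeta$ with $|\zeta|\le\rho_l^2$. For each of them, $\log|z-\zeta|$ exceeds its mean over
$|z|=\rho_l$ by at most $O(l)$ in $\Omega_l$, and it falls short of this mean by at most $O(l)$ at points far from
$\zeta$. The other factors contribute $o(1)$. Since $l^3=o(\log\rho_l)$, we get \eqref{size}.
The estimate applies to $\beta$ and to all non-zero functions in $\cC$.

We have $e_l(\beta)=-\nu_l+o(1)$. Applying \eqref{size} on the circles $|z|=\rho_l/2$ and
$|z-t|=t/4$, we obtain \eqref{expansion} with $|w_t|=\rho_l^{-\nu_l-1+o(1)}$ for $t\in T\cap\Omega_l$. Put
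\[
b_t=\rho_l^{-i/2}\ \text{ for }t=2^i\rho_l\in W_l,\qquad
b_t=\rho_l^{-1/2}\ \text{ for }t=\rho_l,\qquad a_t=w_t/b_t .
\]
Then $a,b\in\ell^2(T)$. For $\LL=\A+ab^*$ we have $E(\rho)=\sum_{l\text{ odd}}\log^+(\rho/\rho_l)$,
so all the $({\rm M}_k)$ hold by Proposition~\ref{moments}.

Suppose that $\df\LL\ge2$. By Lemma~\ref{V}(ii), $V\ne0$ for some $\MM$. So there are unit vectors
$x,y\in\NN$ such that $f(z)=\langle(I-zV)^{-1}x,y\rangle$ is not constant. By Lemma~\ref{V}(i) and
\eqref{PJ}, the estimate \eqref{size} applies to $f$. In particular $f$ has order zero, so it has a zero, and
$h_l=e_l(f)\ge1-o(1)$. By \eqref{res},
\begin{equation}\label{fFG}
\beta f=\beta g+zFG,\qquad g=\langle Rx,y\rangle,\quad F=\langle Rx,b\rangle,\quad G=\langle Ra,y\rangle .
\end{equation}
An entire function in $\cC$ is zero, so $f\ne g$ and $FG\not\equiv0$. Put $\alpha_l=-e_l(F)$ and $\alpha_l'=-e_l(G)$.
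At points far from $T$, the functions $g,F,G$ are bounded by $\rho_l^{o(1)}$. Evaluate \eqref{fFG}
at a point of $\Omega_l$ far from $T$ and from the $O(l^2)$ nearby zeros of $\beta fFG$. This gives
\begin{equation}\label{exps}
\alpha_l\ge-o(1),\qquad \alpha_l'\ge-o(1),\qquad \alpha_l+\alpha_l'=\nu_l+1-h_l+o(1).
\end{equation}
Hence we can choose $t=2^i\rho_l\in W_l$ with $|i/2-\alpha_l-1/2|\le1/4+o(1)$. For this point,
\[
|b_t|\le\rho_l^{-\alpha_l-1/4+o(1)},\qquad |a_t|\le\rho_l^{-\alpha_l'-1/4+o(1)} .
\]
On the circle $|z-t|=t/4$, the polar parts of $F$ and $G$ at $t$ are bounded by $4|b_t|$ and $4|a_t|$.
So on this circle $zFG$ differs from a function analytic in the disc by at most
$\rho_l^{1-\alpha_l-\alpha_l'-1/4+o(1)}$. Taking residues at $t$ in \eqref{fFG}, we obtain
\[
\rho_l^{1-\nu_l+o(1)}|f(t)|\le\rho_l^{1-\nu_l+o(1)}+\rho_l^{1-\nu_l+h_l-1/4+o(1)} .
\]
Thus $|f(t)|\le\rho_l^{h_l-1/4+o(1)}$. By \eqref{size}, $f$ has a zero within $\rho_l/l^3$ of $t$, and
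this is true for every large $l$. Jensen's formula then gives $h_l\ge l-O(1)$, whereas
$h_l\le l/2+1+o(1)$ by \eqref{exps}. This contradiction proves that $\df\LL\le1$. \qed

\section{Necessity of power lacunarity}\label{necessity}

In this section we assume that \eqref{PL} fails for all $c$ and $N$, and we prove the last assertion of
Theorem~\ref{main}. It contains the implication (b)$\Rightarrow$(a).

\subsection{Clusters}

\begin{lemma}\label{cluster}
For every $N>0$ there are points $\tau\in T$ of arbitrarily large modulus and sets
$K\subset T\cap B_\tau$ such that
\[
\tau\in K,\qquad \#K\le|\tau|^{1/4},\qquad \prod_{t\in K\setminus\{\tau\}}|1-\tau/t|\le|\tau|^{-N}.
\]
\end{lemma}

\begin{proof}
For $t\in B_\tau$ we have $|1-\tau/t|\le1/3$ and $|1-\tau/t|\le3\chi(t,\tau)$.
If $\#(T\cap B_\tau)$ is not $O(\log|\tau|)$, let $K$ consist of a suitable $\tau$ and
$\lceil N\log|\tau|\rceil$ other points of $T\cap B_\tau$. Otherwise put $K=T\cap B_\tau$.
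By Lemma~\ref{count}(ii) and the failure of \eqref{PL}, the product of $\chi(t,\tau)$ over
$K\setminus\{\tau\}$ decays faster than any power of $|\tau|$ along a subsequence. The
additional factor $3^{\#K}$ is at most a fixed power of $|\tau|$.
\end{proof}

\subsection{Construction of the determinant}

For a finite set $K\subset T$ put $Q_K(z)=\prod_{t\in K}(1-z/t)$. We construct rational functions
$\beta_l$ with simple poles in $T$, such that $\beta_l(0)=1$ and $\beta_l(\infty)=0$. Start with
$\beta_0(z)=1/(1-z/t_1)$.

Suppose that $\beta_{l-1}$ has been constructed, and let $\rho_{l-1}>1$ exceed the moduli of all its
finite zeros and poles. For a finite non-empty set $K\subset T$ lying in $|z|>\rho_{l-1}$, put
\[
W(K)=\max_{t\in K}\frac1{|t|}\Big|\Res_t\frac{\beta_{l-1}}{Q_K}\Big|
=\max_{t\in K}\,|\beta_{l-1}(t)|\prod_{t'\in K\setminus\{t\}}|1-t/t'|^{-1}.
\]
We have $W(\{t\})<1$ for all large $t$. On the other hand, $\beta_{l-1}$ decays only like a power. So
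Lemma~\ref{cluster} gives a set $K\subset B_\tau$ with $W(K)>1$, where $\sigma_l=|\tau|$ is as large
as we please. Let $K_l$ be a minimal subset of $K$ with $W(K_l)>1$; it has at least two points.
Let $\tau_l\in K_l$ be a point where the maximum is attained, and put $K_l'=K_l\setminus\{\tau_l\}$. By minimality,
$W(K_l')\le1$.

Choose $\theta_l$ with $\frac12\le\theta_lW(K_l)\le1$ such that
$\lambda_l=\tau_l/(1-\theta_l)$ is not in $T$. Note that $0<\theta_l<1$. Define
\[
\phi_l(z)=\frac{1-z/\lambda_l}{1-z/\tau_l}=1-\theta_l+\frac{\theta_l}{1-z/\tau_l},\qquad
\psi_l=\frac{\phi_l}{Q_{K_l'}}=\frac{1-\theta_l}{Q_{K_l'}}+\frac{\theta_l}{Q_{K_l}},
\]
and put $\beta_l=\beta_{l-1}\psi_l$. The second expression for $\psi_l$ shows that
\begin{equation}\label{resid}
|\Res_t\beta_l|\le2|t|\quad(t\in K_l),\qquad |\Res_{\tau_l}\beta_l|\ge|\tau_l|/2 .
\end{equation}
Since $\#K_l\le\sigma_l^{1/4}$, we can take $\sigma_l\ge4\rho_{l-1}$ so large that
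\begin{equation}\label{close}
|\phi_l(z)-1|\le2^{-l-1},\qquad|\psi_l(z)-1|\le2^{-l-1}\qquad\text{for }|z|\le\rho_{l-1}.
\end{equation}
This completes the inductive step. Note that $\sigma_{l+1}\ge3\sigma_l$.

By \eqref{close}, the functions $\beta_l$ converge to a meromorphic function $\beta$. Its poles are
simple and form the set $S=\{t_1\}\cup\bigcup_lK_l$. Its zeros are simple and are the points
$\lambda_l$. By \eqref{resid} and \eqref{close}, the numbers $w_t=t^{-2}\Res_t\beta$ satisfy
\begin{equation}\label{w}
0<|w_t|\le C/|t|\quad(t\in S),\qquad |w_{\tau_l}|\asymp1/|\tau_l| .
\end{equation}
The same upper bound holds for the coefficients of $\beta_l$, uniformly in $l$. Also,
$\sum_{t\in S}|t|^{-1}<\infty$, because $K_l$ contributes $O(\sigma_l^{-3/4})$. Each $\beta_l$ has an expansion
of the form \eqref{expansion}, and by dominated convergence so does $\beta$.

\subsection{End of the proof of Theorem \ref{main}}

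For $t\in S$ choose a unit vector $e_t$ with $\A e_t=t^{-1}e_t$. Put
\[
a=\sum_{t\in S}a_te_t,\qquad b=\sum_{t\in S}b_te_t,\qquad a_t=|w_t|^{1/2},\qquad \bar b_t=w_t/a_t .
\]
The operator $\LL=\A+ab^*$ has determinant $\beta$. The series in $({\rm M}_1)$ contains the terms
$\tau_lw_{\tau_l}$, which do not tend to zero by \eqref{w}.

The closed span of the vectors $e_t$ reduces $\LL$, so we may assume that it is the whole of $H$. By the
Weinstein--Aronszajn formula, the non-zero eigenvalues of $\LL$ are then exactly the numbers $1/\lambda_l$,
and they are algebraically simple. The corresponding eigenvectors of $\LL$ and of $\LL^*$ are
$R(\lambda_l)a$ and $R(\lambda_l)^*b$.

For each $j$ pick a point $\xi_j\in K_j'$ and consider the function
\[
F_j(z)=\frac1{1-z/\xi_j}\prod_{l\ge1}\phi_l(z).
\]
It vanishes at every $\lambda_l$. Its polar part at $\tau_l$ is $u_{\tau_l}\tau_l/(\tau_l-z)$, where
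\[
u_{\tau_l}=\frac{\theta_l}{1-\tau_l/\xi_j}\prod_{i\ne l}\phi_i(\tau_l).
\]
For $i<l$ we have $|\tau_l|\ge3|\tau_i|$, whence $|\phi_i(\tau_l)|\le1$. For $i>l$ we use
\eqref{close}. Thus $|u_{\tau_l}|\le C_j/|\tau_l|$. The partial products of $F_j$ are rational, vanish at
infinity and satisfy the same bound. By dominated convergence,
\[
F_j(z)=\sum_{t\in S}u_t\frac t{t-z},
\]
where $u$ is supported on $\{\xi_j\}\cup\{\tau_l:l\ge1\}$. Here $u_{\xi_j}\ne0$, because no $\lambda_l$ lies in $T$.

By \eqref{w}, both $u_{\tau_l}/a_{\tau_l}$ and $u_{\tau_l}/\bar b_{\tau_l}$ are $O(|\tau_l|^{-1/2})$. So the vectors
\[
y^{(j)}=\sum_{t\in S}\overline{(u_t/a_t)}\,e_t,\qquad x^{(j)}=\sum_{t\in S}(u_t/\bar b_t)\,e_t
\]
belong to $H$, and for all $l$
\[
\langle R(\lambda_l)a,y^{(j)}\rangle=\langle x^{(j)},R(\lambda_l)^*b\rangle=F_j(\lambda_l)=0 .
\]
Hence $y^{(j)}\perp M(\LL)$ and $x^{(j)}\perp M(\LL^*)$. The coordinates of $y^{(j)}$ and $x^{(j)}$ at
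$\xi_i$ are non-zero exactly when $i=j$, so each of the two families is linearly independent.
Therefore neither $\LL$ nor $\LL^*$ is nearly complete. \qed

\end{document}
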